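# Exact height of extreme events and the limits of their mitigation in a parametrically driven system with velocity-dependent potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of extreme events for a particle on a parabola rotating with modulated angular velocity, in the regime of weak damping $\alpha$. The largest bursts that grow from bounded data have height $e^{E/\alpha}$ to exponential accuracy, where $E$ is given by a max–min formula. Such bursts exist if and only if an associated standard-like map has no invariant circle. We also find the largest sustained amplitude, including its prefactor. Neither quantity depends on the external force. Sinusoidal forcing, proposed earlier as a means of suppression, cannot remove the extreme events unless it is exponentially large in $1/\alpha$. For the drive used in the earlier work, extreme events also survive any constant bias, and they occur on asymptotically stable orbits. Changing the parametric drive does reduce them, at an explicit rate.

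## I. Introduction

Extreme events are rare excursions of a system far beyond its usual range. In driven oscillators they are commonly identified as peaks that exceed the mean peak by $n\ge4$ standard deviations, and they are called super-extreme for much larger $n$ [1,2]. The main questions are when they emerge, how large they become, and whether a simple intervention can prevent them.

Sudharsan, Venkatesan, Muruganandam and Senthilvelan [1] studied these questions numerically for the parametrically driven rotating parabola [3,4]. They observed events with $n=4$ and found that an external periodic force removes them from the computed trajectories. Later work examined constant bias and a second periodic force [5], delayed feedback [6], prediction [7], and other position-dependent mass systems [8]. To our knowledge, all these results on extreme events rest on simulation. They give neither a criterion for emergence nor a law for the height, and they cannot decide whether suppression holds for all initial conditions.

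In this paper we answer these questions for weak damping. We obtain a necessary and sufficient condition for exponentially large extreme events (Theorem 1), their exact exponential height (Theorem 2), and the asymptotic value of the largest sustained amplitude (Theorem 3). We then show that they persist under the non-feedback controls of [1,5] (Theorem 4 and Proposition 5).

The key observation is that large solutions behave like a ball bouncing on a vibrating table, with a loss per bounce that is logarithmic in the amplitude. Acceleration and chaos of the bouncing ball are classical subjects [9,10], and Marò [11] relates them to the absence of invariant curves. Our use of sub- and supersolutions follows Angenent [12]. The constant $E$ is analogous to the depinning force of a Frenkel–Kontorova chain [13]. The continuation argument for stable orbits is in the spirit of Yorke and Alligood [14].

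Section II introduces the model, and Sec. III states the results on emergence. Section IV derives the mechanism and proves them. Section V treats mitigation, and Sec. VI concludes.

## II. The Model

The equation of [1] is

$$(1+\lambda x^2)\ddot x+\lambda x\dot x^2+\alpha\dot x+q(t)x=F(t),\tag{1}$$

with $F=f\cos\omega_et$ and

$$q(t)=\omega_0^2-\Omega_0^2\left[2\epsilon\cos\omega_pt+\tfrac12\epsilon^2(1+\cos2\omega_pt)\right].\tag{2}$$

Multiplying $x$ and $F$ by $\sqrt\lambda$, we set $\lambda=1$. We take $0<\alpha\le1$ and allow more general drives:

- $q$ is nonconstant, real analytic and $\tau$-periodic, with mean $\kappa^2>0$.
- $F$ is a finite sum of sinusoids with arbitrary nonzero frequencies.

Let $Q$ and $\Phi$ be the zero-mean primitives of $q-\kappa^2$ and $F$, and put

$$\gamma=\kappa^2/4,\qquad Q_+=\max Q,\qquad Q_-=\min Q,\qquad \bar f=1+\sup|F|+\sup|\Phi|.$$

Fix times $\theta_\pm$ with $Q(\theta_\pm)=Q_\pm$ and $\theta_+-\tau<\theta_-<\theta_+$.

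Let $m=\sqrt{1+x^2}$. In terms of the arc length $s=\frac12(xm+\operatorname{arsinh}x)$ and the velocity $v=\dot s=m\dot x$, Eq. (1) reads

$$\ddot s=-q\,\frac xm-\alpha\frac{d}{dt}\operatorname{arsinh}x+\frac Fm.\tag{3}$$

Since $|\dot v|\le C+|v|$, solutions exist for all time.

A *peak* is a local maximum of $x$. Let $\langle x\rangle_N$ and $\sigma_N$ be the mean and standard deviation of the first $N$ peaks. As in [1], a peak is an *extreme event of order $n$* if it exceeds

$$x_{ee}(n)=\limsup_{N\to\infty}\big(\langle x\rangle_N+n\sigma_N\big).$$

A *flight* is the motion between two consecutive zeros of $x$.

## III. Emergence of Extreme Events

Write $\Delta^2a_j=a_{j+1}-2a_j+a_{j-1}$. The *gain* of a finite sequence $a_0,\dots,a_N$ is $(a_N-a_{N-1})-(a_1-a_0)$. Define

$$E=\sup_{\mathrm{gain}(a)\ge4\tau}\ \min_{0<j<N}\big[Q(a_j)-\gamma\Delta^2a_j\big].\tag{4}$$

Consider also the map of the cylinder

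$$S(t,p)=\big(t+p,\ p+Q(t+p)/\gamma\big),\qquad t\bmod\tau.$$

An *invariant circle* of $S$ is an invariant graph $p=\psi(t)$ of a continuous periodic function. Both $E$ and $S$ depend only on $q$.

**Theorem 1 (criterion).** *We have $Q_+-\gamma\tau\le E\le Q_+$. Moreover, $E>0$ if and only if $S$ has no invariant circle. This is the case whenever $\min q<\kappa^2/2$.*

**Theorem 2 (height).**

*(a) Let $0<d<E$. There are $K,\alpha_0>0$, depending only on $q$ and $d$, with the following property. Suppose that $\alpha\le\alpha_0$, $n\ge1$ and*

$$2nK\bar f^2<e^{d/\alpha}.\tag{5}$$

*Then Eq. (1) has a solution that alternates forever between quiet phases, in which $|x|\le K\bar f^2$, and bursts containing a peak above $e^{d/\alpha}$. These peaks are extreme events of order $n$. The numbers of flights in the quiet phases can be prescribed arbitrarily, subject only to a lower bound.*

*(b) Fix $F$ and $R$. Let $H(\alpha)$ be the supremum of $|x(t)|$ over all $t\ge t_0$ and all solutions with $|x(t_0)|+|\dot x(t_0)|\le R$. Then*

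$$\limsup_{\alpha\to0}\alpha\log H(\alpha)\le\max(E,0).$$

*If $S$ has an invariant circle, then $H(\alpha)=O(\alpha^{-2})$.*

Thus the exponent $E$ in (a) is optimal. The next result covers all initial conditions, however large.

**Theorem 3 (largest sustained amplitude).** *For every fixed $F$, as $\alpha\to0$,*

$$\sup_{\text{solutions}}\ \limsup_{t\to\infty}|x(t)|=\frac e4\,e^{Q_+/\alpha}\,(1+o(1)).\tag{6}$$

In the original units, the right side of (6) is divided by $\sqrt\lambda$.

For the drive (2),

$$\kappa^2=\omega_0^2-\tfrac12\epsilon^2\Omega_0^2,\qquad Q=-\frac{\Omega_0^2}{\omega_p}\left(2\epsilon\sin\omega_pt+\tfrac14\epsilon^2\sin2\omega_pt\right).$$

The condition $\min q<\kappa^2/2$ becomes $\Omega_0^2(2\epsilon+\frac34\epsilon^2)>\omega_0^2/2$. With the values $\omega_0^2=0.25$ and $\Omega_0^2=6.7$ of [1], we get $E>0$ for all $0.0093\le\epsilon\le0.273$ and every $\omega_p$. Throughout this range, weak damping gives events of every order, including super-extreme ones, without any noise.

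At $\epsilon=0.081$ and $\omega_p=1$, the point used for mitigation in [1],

$$1.0854\le Q_+=-Q_-<1.0857,\qquad 0.3581<\gamma\tau<0.3582.\tag{7}$$

Hence $0.727<E<1.086$ there.

## IV. Mechanism

Put

$$L(T)=\log(2\kappa T)-1,\qquad r(T)=\bar f\,T^{-1/2}.$$

Constants in this section never depend on $\alpha$.

### A. A single flight

**Lemma 1.** *There is $u_0$ with the following property. Suppose that $x(t_0)=0$ and $u=|v(t_0)|\ge u_0\bar f^2$; we call such a zero* fast. *Then $x$ has a next zero $t_1=t_0+T$, which is simple, and $T\asymp u$. With $u'=|v(t_1)|$,*

$$\begin{aligned}u&=2\gamma T-Q(t_0)+\alpha L(T)+O(r(T)),\\ u'&=2\gamma T+Q(t_1)-\alpha L(T)+O(r(T)),\\ \max_{[t_0,t_1]}|x|&=\tfrac12\kappa T\,[1+O(r(T))].\end{aligned}\tag{8}$$

*Throughout the flight, $|x|+|v|\ge cu$. The same conclusions hold for a flight that ends at a fast zero. All constants depend only on $q$.*

*Proof.* We use only $|\alpha|\le1$, so the statement about flights ending at a fast zero follows by time reversal. By a time shift and the symmetry $(x,F)\to(-x,-F)$, assume $t_0=0$ and $v(0)>0$. While $x\ge0$,

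$$\ddot s=-q-\alpha\frac d{dt}\operatorname{arsinh}x+h,\qquad h=q\Big(1-\frac xm\Big)+\frac Fm.\tag{9}$$

Here $0<1-x/m\le m^{-2}$, so $|h|\le C\bar f/m$. Also $m^2\asymp1+s$.

*Shape of the flight.* Let $\xi=\dot s-(u-\kappa^2t)$. Consider the largest initial subinterval of $[0,3u/\kappa^2]$ on which $x\ge0$ and $|\xi|\le u/10$. On it, $x\le Cu$.

On each of its parts $\kappa^2t\le u/2$ and $\kappa^2t\ge3u/2$, the velocity has a fixed sign and $|\dot s|\ge2u/5$. There $\int dt/m=\int|dx|/|\dot s|\le C$. On the middle part, $s\ge t(0.9u-\kappa^2t/2)\ge cu^2$, so again $\int dt/m\le C$. Integrating (9) gives

$$|\xi|\le C(\bar f+\log u).$$

For large $u_0$ this is less than $u/10$. The interval cannot reach $3u/\kappa^2$, where $s$ would be negative. It therefore ends at a simple zero $T=2u/\kappa^2+O(\bar f+\log u)$. The bounds just used also give $|x|+|v|\ge cu$.

We now have $\dot s=\kappa^2(T/2-t)+O(\bar f+\log T)$. Integrating from the nearer endpoint yields

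$$s(t)=\tfrac12\kappa^2t(T-t)\,[1+O(r(T))].\tag{10}$$

This proves the last line of (8). It also gives $m^2\asymp1+T\rho$, where $\rho=\min(t,T-t)$.

*Speeds.* Since $s(0)=s(T)=0$,

$$u=-\int_0^T\Big(1-\frac tT\Big)\ddot s\,dt,\qquad u'=-\int_0^T\frac tT\,\ddot s\,dt.$$

We insert (9) and treat its three terms in turn.

The term $q=\kappa^2+\dot Q$ contributes $2\gamma T-Q(0)$ and $2\gamma T+Q(T)$ respectively, up to $O(1/T)$.

The damping contributes $\alpha\ell$ and $-\alpha\ell$, where $\ell=T^{-1}\int_0^T\operatorname{arsinh}x\,dt$. For all $s>0$ we have $|\operatorname{arsinh}x-\frac12\log8s|\le Cs^{-1/2}$. Hence (10) gives

$$\ell=\log(2\kappa T)+\tfrac12\int_0^1\log[y(1-y)]\,dy+O(r(T))=L(T)+O(r(T)).$$

The first term of $h$ contributes $O(\int m^{-2}dt)=O(T^{-1}\log T)$. For the term $F/m$, the set $\rho\le1$ contributes $O(r(T))$ directly. On $[1,T-1]$ we integrate by parts using $F=\dot\Phi$. There

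$$m^{-1}\le C(T\rho)^{-1/2},\qquad \Big|\frac d{dt}m^{-1}\Big|\le\frac{|\dot s|}{m^3}\le CT^{-1/2}\rho^{-3/2},$$

so this part is also $O(r(T))$. ∎

Let $t_j$ be consecutive zeros and $T_j=t_{j+1}-t_j$. At a fast zero $t_j$, Eq. (8) gives $T_j-T_{j-1}=O(\log T_j)$. Equating the arrival and departure speeds then yields

$$\boxed{\ \gamma\,\Delta^2t_j=Q(t_j)-\alpha L(T_j)+O\big(\bar f\,T_j^{-1/2}\big).\ }\tag{11}$$

This is the mechanism. At each passage through the vertex, the parametric drive gives a kick whose size does not decay with the amplitude. The damping takes back only a logarithm, and the effect of the external force fades.

**Lemma 2.** *For fixed $F$ there is $R_0$ such that every time with $|x|\ge R_0$ lies in a flight that starts at a fast zero.*

*Proof.* Assume $x>0$. Choose $b$ so that $|h|\le\kappa^2/2$ for $x\ge b$. In that region, $w=\dot s+Q+\alpha\operatorname{arsinh}x$ satisfies $\dot w\le-\kappa^2/2$.

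A solution cannot have stayed in this region for all negative time. If it had, then $w$ would grow at least linearly as $t\to-\infty$. The bound $-\dot s\le C+C\sqrt s$ would give $s=O(t^2)$, so $\operatorname{arsinh}x=O(\log|t|)$. Then $\dot s\to+\infty$ as $t\to-\infty$, contradicting $s>0$.

So the solution entered the region at some time $t'$, with some speed $V$. Afterwards $\dot s\le V+C-\kappa^2(t-t')/2$, and hence $s\le C(1+V)^2$. A large $R_0$ therefore forces a large $V$. Going back from $t'$ for a time $O(1/V)$ and using $|\dot v|\le C+|v|$, we reach a zero with speed at least $V/2$. ∎

### B. Solutions with prescribed zeros

**Lemma 3.** *For each $W$ there is $C_W$, depending also on $q$, with the following property. Let $(z_j)_{j\in\mathbb Z}$ satisfy $|\Delta^2z_j|\le W$ and $P_j:=z_{j+1}-z_j\ge C_W\bar f^2$. Let $\underline t_j<\overline t_j$ lie within $W$ of $z_j$, and suppose that for all $j$*

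$$\begin{aligned}\gamma\Delta^2\overline t_j&\le Q(\overline t_j)-\alpha L(P_j)-C_Wr(P_j),\\ \gamma\Delta^2\underline t_j&\ge Q(\underline t_j)-\alpha L(P_j)+C_Wr(P_j).\end{aligned}\tag{12}$$

*Then Eq. (1) has a solution whose consecutive zeros are fast and satisfy $\underline t_j<t_j<\overline t_j$.*

*Proof.* Take unknowns $t_j$ within $W$ of $z_j$, and $\eta_j$ with $|\eta_j|\le\bar\eta_j:=C_1r(P_j)$. Put $T_j=t_{j+1}-t_j$. At time $t_j$, launch a flight of sign $(-1)^j$ with speed

$$u_j=2\gamma T_j-Q(t_j)+\alpha L(T_j)+\eta_j.$$

Its duration $\hat T_j$ and arrival speed $\hat u_j$ depend continuously on the unknowns. Define the mismatches

$$A_j=\hat T_j-T_j,\qquad B_j=\tfrac12(u_j-\hat u_{j-1}).$$

The function $G(T)=2\gamma T+\alpha L(T)$ has $G'\ge2\gamma$, and (8) gives $G(\hat T_j)-G(T_j)=\eta_j+O(r(P_j))$. So for large $C_1$, the mismatch $A_j$ has the sign of $\eta_j$ when $|\eta_j|=\bar\eta_j$. In all cases $A_j=O(r(P_j))$. The second line of (8) then gives

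$$B_j=\gamma\Delta^2t_j-Q(t_j)+\alpha L(P_j)+O(r(P_j)).\tag{13}$$

Now restrict each $t_j$ to $[\underline t_j,\overline t_j]$. If $t_j=\overline t_j$, then $\Delta^2t_j\le\Delta^2\overline t_j$, so $B_j<0$ by (12) once $C_W$ is large. Likewise $B_j>0$ if $t_j=\underline t_j$.

Consider the map $(t_j,\eta_j)\mapsto(t_j+B_j,\eta_j-A_j)$, followed by coordinatewise projection onto the product of the closed intervals. By the Schauder–Tychonoff theorem it has a fixed point. The signs above exclude every face, so all $A_j$ and $B_j$ vanish there. The flights then join into a solution. ∎

Call a sequence a *$d$-chain* if $\gamma\Delta^2a_j\le Q(a_j)-d$ at every interior index. This property is preserved by shifting the index and by adding an affine sequence with values in $\tau\mathbb Z$.

**Lemma 4.** *If $d<E$, there is a $d$-chain on $\mathbb Z$ of the form*

$$a_j=\theta_++\tau\max(j,0)+c_j,$$

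*with only finitely many $c_j\ne0$.*

*Proof.* Take a $d$-chain $a_0,\dots,a_N$ with gain at least $4\tau$. Some $\Delta^2a_j$ is positive, so $d<Q_+$. Let $\Lambda=\theta_++\tau\mathbb Z$.

Define an affine sequence $l^-$ by rounding $a_0$ down and $a_1$ up to $\Lambda$. Define $l^+$ by rounding $a_{N-1}$ up and $a_N$ down. Use $l^-_j$ for $j\le0$, $a_j$ for $0<j<N$, and $l^+_j$ for $j\ge N$.

This is a $d$-chain. For $j\le0$ and $j\ge N$, we have $Q=Q_+$ and the second difference is nonpositive. At the other indices, the neighbours have only been lowered.

Rounding changes each end slope by less than $2\tau$. So the slope of $l^+$ exceeds that of $l^-$ by a positive multiple of $\tau$. If necessary, reduce this excess to $\tau$ by a concave corner further along $l^+$, which preserves the inequality. Finally subtract $l^--\theta_+$ and shift the index. ∎

**Lemma 5.** *Fix $q$, $F$, $R$, $M$ and a compact range of fast speeds. Consider a solution whose speeds at zeros lie in this range. Suppose that it alternates between quiet phases with $|x|\le R$ and bursts of at most $M$ flights. If every quiet phase has sufficiently many flights, then $x_{ee}(n)\le2nR$ for all $n\ge1$. The required number is independent of $\alpha$ and of the solution.*

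*Proof.* The number of peaks in one flight is uniformly bounded. Otherwise, compactness of the time shifts of $(q,F)$ and Rolle's theorem would give a limiting analytic solution whose derivative vanishes to infinite order at some point. That solution would be constant, although it has a simple zero.

Every positive flight contains a peak, and all amplitudes are uniformly bounded. With long enough quiet phases, the mean square of the first $N$ peaks is therefore at most $2R^2$ for large $N$. By Cauchy–Schwarz, $\langle x\rangle_N+n\sigma_N\le\sqrt{1+n^2}\,\sqrt2R\le2nR$. ∎

### C. Proof of Theorem 1

A sequence of positive gain has some $\Delta^2a_j>0$, so $E\le Q_+$. The sequence $a_j=\theta_++\tau j(j-1)/2$ shows that $E\ge Q_+-\gamma\tau$.

The map $S$ is an area-preserving twist map that commutes with $p\mapsto p+\tau$. It has zero flux because $Q$ has zero mean. We use Birkhoff's theorem [15]: *if such a map has no invariant circle, it has orbit segments along which $p$ increases by an arbitrarily large amount.*

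Such a segment gives a solution of $\gamma\Delta^2a_j=Q(a_j)$ with gain greater than $4\tau$. Keep $a_0,a_1$ and solve $\gamma\Delta^2a_j=Q(a_j)-d$ instead. For small $d>0$ the gain still exceeds $4\tau$, so $E>0$.

Conversely, let $p=\psi(t)$ be an invariant circle. The region below each translate $\psi+k\tau$ is invariant. For a $0$-chain, put $p_j=a_{j+1}-a_j$. Then $(a_{j+1},p_{j+1})$ lies at or vertically below $S(a_j,p_j)$. Hence

$$\text{every $0$-chain has gain at most }\max\psi-\min\psi+\tau.\tag{14}$$

If $E$ were positive, concatenating the steps of Lemma 4 would violate (14).

The last assertion follows from a classical argument (see [16]). On an invariant circle, $g(t)=t+\psi(t)$ is an increasing homeomorphism and $g(t)+g^{-1}(t)=2t+Q(t)/\gamma$. Thus $\dot Q\ge-2\gamma$, which means $q\ge\kappa^2/2$. ∎

### D. Proof of Theorem 2

*Part (a).* Choose $d<d'<d''<E$, and let $c_j$ be the correction that Lemma 4 gives for $d''$.

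We also need a downward step. Replacing $Q(t)$ by $-Q(-t)$ conjugates $S$ by $(t,p)\mapsto(-t,-p)$. By Theorem 1, the constant (4) for this new function is also positive. Lemma 4, with signs reversed, therefore gives $\delta\in(0,-Q_-)$ and a sequence

$$b_j=\theta_--\tau\max(j,0)+c'_j,\qquad\gamma\Delta^2b_j\ge Q(b_j)+\delta,$$

with $c'$ finitely supported.

Put $k_{\rm lo}=\lceil K_1\bar f^2\rceil$ and $k_{\rm hi}=\lfloor e^{d'/\alpha}\rfloor$, with $K_1$ chosen below. For $K\ge K_1+1$, condition (5) gives $k_{\rm lo}<k_{\rm hi}$.

Choose integer levels $k_j$ that stay at $k_{\rm lo}$ for the prescribed numbers of flights and, in between, climb to $k_{\rm hi}$ and return. Let the level change by $\pm1$ at a time. Keep the changes far enough apart that the shifted supports of $c$ and $c'$, with their neighbouring indices, do not overlap.

Take $z_j\in\tau\mathbb Z$ with $P_j=k_j\tau$. Let $I_\pm$ be the sets of indices where $\Delta^2z_i=\pm\tau$. Define

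$$\overline t_j=z_j+\theta_++\sum_{i\in I_+}c_{j-i},\qquad \underline t_j=z_j+\theta_--J\tau+\sum_{i\in I_-}c'_{j-i},$$

where the fixed integer $J$ is large enough that $\underline t_j<\overline t_j$.

Near an index of $I_+$, the sequence $\overline t$ is a copy of the upward step. Elsewhere it is concave and $Q(\overline t_j)=Q_+$. So it is a $d''$-chain. Symmetrically, $\gamma\Delta^2\underline t_j\ge Q(\underline t_j)+\delta$.

The resulting width $W$ depends only on $q$ and $d$. Choose $K_1$ so large that $P_j\ge C_W\bar f^2$, $L(P_j)\ge0$ and

$$C_Wr(P_j)<\min\{\delta,(d''-d')/2\}.$$

Since $\alpha L(P_j)\le d'+O(\alpha)$, the inequalities (12) hold for small $\alpha$.

Lemma 3 now gives a solution, and by (8) its $j$th flight has amplitude comparable to $k_j$. The quiet amplitude is thus at most $K\bar f^2$ for a suitable $K$. The top level lasts at least two flights, one of which is positive, and its peak exceeds $e^{d/\alpha}$ for small $\alpha$. Lemma 5 and (5) show that this peak is an extreme event of order $n$.

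*Part (b).* Let $\max(E,0)<d<d'$, and define $T^\sharp$ by $\alpha L(T^\sharp)=d'$. For small $\alpha$, Eq. (11) gives

$$\gamma\Delta^2t_j\le Q(t_j)-d\qquad\text{whenever }T_j\ge T^\sharp,$$

for flights covered by Lemma 1.

Suppose that such a flight after $t_0$ has $T_J\ge2T^\sharp$. Follow the flights backwards. As long as their durations are at least $T^\sharp$, they start at fast zeros, so Lemma 1 covers the preceding flight too. None of these long flights contains $t_0$, because $|x|+|v|\ge cT^\sharp$ on them.

So there is a last $I<J$ with $T_I<T^\sharp$. Then $t_I,\dots,t_{J+1}$ is a $d$-chain with gain greater than $T^\sharp\ge4\tau$. This contradicts $d>E$. By Lemma 2 and (8), $H\le CT^\sharp=O(e^{d'/\alpha})$, and $d'$ can be taken arbitrarily close to $\max(E,0)$.

If $S$ has an invariant circle, take $T^\sharp=C\alpha^{-2}$ with $C$ large. For $T_j\ge T^\sharp$, the term $\alpha L(T_j)$ dominates the error in (11). The same argument produces a $0$-chain with gain greater than $T^\sharp$, which contradicts (14). ∎

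### E. Proof of Theorem 3

Fix $\delta>0$ and define $T^\sharp$ by $L(T^\sharp)=Q_+/\alpha+\delta$. Then $r(T^\sharp)=o(\alpha)$. For small $\alpha$, a flight covered by Lemma 1 with $T_j\ge T^\sharp$ therefore satisfies

$$T_{j-1}\ge T_j+\alpha\delta/(2\gamma).$$

Iterate this back to the flight containing $t=0$. That flight has a finite duration, so a given solution has only finitely many such flights in positive time. Lemma 2 and (8) give

$$\limsup_{t\to\infty}|x|\le\tfrac12\kappa T^\sharp(1+o(1))=\tfrac14e^{1+\delta}e^{Q_+/\alpha}(1+o(1)).$$

For the lower bound, choose an integer $k$ with $Q_+/\alpha-2\delta\le L(k\tau)\le Q_+/\alpha-\delta$. Put $z_j=jk\tau$, $\overline t_j=z_j+\theta_+$ and $\underline t_j=z_j+\theta_-$. These satisfy (12), because $r(k\tau)=o(\alpha)$. Every flight of the resulting solution has amplitude at least $\frac14e^{1-2\delta}e^{Q_+/\alpha}(1+o(1))$. Let $\delta\to0$. ∎

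## V. Mitigation

### A. External forcing

Neither $E$ nor the asymptotic value (6) depends on $F$. By (5), a sum of sinusoids can eliminate all events of order $n$ only if

$$\bar f\ge(2nK)^{-1/2}e^{d/(2\alpha)}.$$

This covers both the force of [1] and the second periodic force of [5].

One might still hope that the surviving events lie only on unstable orbits. The next theorem shows otherwise. By (7), its hypotheses hold for the drive used for mitigation in [1], with $\omega_e=\omega_p$ and any amplitude $f$.

**Theorem 4.** *Suppose that $Q_+>3\gamma\tau$, $Q_-<-\gamma\tau$, and $F$ is $\tau$-periodic. For every $n\ge1$ there are open intervals of $\alpha$, accumulating at $0$, on which Eq. (1) has an asymptotically stable periodic solution with extreme events of order $n$.*

*Proof.* **Step 1: the itinerary.** Choose levels $k_j$ of even period $N$. They stay at $k_{\rm lo}$ for a long time, rise in unit steps, jump by three at a single index $i$ to $k_{\rm hi}$, and return in unit steps. No change occurs at $i\pm1$.

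Define $z_j\in\tau\mathbb Z$ and $P_j=k_j\tau$ as before, and put $\Theta=z_N-z_0$. Write $t_j=z_j+\theta_-+y_j$ and $w=\theta_+-\theta_-<\tau$. We use the mismatches $(A_j,B_j)$ of Lemma 3, with $N$-periodic unknowns $(y_j,\eta_j)$.

Let $V$ be the box $0\le y_j\le w$, $|\eta_j|\le\bar\eta_j$. Let $U\supset V$ be the box obtained by enlarging only the range of $y_i$, to $[0,\tau]$. Set

$$d_*=\max_{0\le y\le\tau}\,[Q(\theta_-+y)+2\gamma y]-3\gamma\tau.$$

Then $Q_+-3\gamma\tau\le d_*<Q_+-\gamma\tau$. Choose

$$0<d_1<Q_+-3\gamma\tau,\qquad d_*<d_2<Q_+-\gamma\tau,$$

and put $\alpha_1=d_1/L(P_i)$ and $\alpha_2=d_2/L(P_i)$. Take $k_{\rm lo}$ so large that the error in (13) is smaller than all the fixed margins below.

**Step 2: degrees.** Let $\alpha\in[\alpha_1,\alpha_2]$. Up to that error, (13) gives the following bounds on $U$.

- If $j\ne i$ and $y_j=w$, then $\Delta^2t_j\le\tau$, so $B_j\le\gamma\tau-Q_++d_2<0$.
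- If $y_j=0$, then $\Delta^2t_j\ge-\tau$, so $B_j\ge-\gamma\tau-Q_->0$.
- Everywhere, $B_i\ge3\gamma\tau-2\gamma y_i-Q(\theta_-+y_i)+\alpha L(P_i)$.

The last bound shows that $B_i>0$ when $y_i=\tau$. The faces $|\eta_j|=\bar\eta_j$ are excluded as in Lemma 3. Thus $(A,B)$ has no zero on $\partial U$.

At $\alpha=\alpha_2$, the last bound gives $B_i\ge d_2-d_*>0$ on all of $U$. Hence the Brouwer degree on $U$ is zero throughout $[\alpha_1,\alpha_2]$.

At $\alpha=\alpha_1$, on the face $y_i=w$ of $V$, we have $B_i\le3\gamma\tau-Q_++d_1<0$. Opposite faces of $V$ then carry opposite signs, so the degree on $V$ is $\pm1$.

**Step 3: fixed points.** The zeros in $U$ correspond to a compact, relatively open set of fixed points of the time-$\Theta$ map $\Pi$ of the $(s,v)$ plane. This map is an analytic diffeomorphism, with

$$D:=\det\Pi'=\exp\Big(-\alpha\int_0^\Theta m^{-2}dt\Big)\in(0,1).$$

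For each $\alpha$ these fixed points are finite in number. Indeed, a non-isolated one has multipliers $1$ and $D$. By Lyapunov–Schmidt reduction and analyticity, the nearby fixed points then form a smooth arc. The non-isolated fixed points would thus form a compact one-dimensional manifold and contain a closed curve. The disc it bounds would be invariant, contradicting $D<1$.

The equations $A=B=0$ are the multiple-shooting equations for the $N$th return map to $x=0$, which is locally conjugate to $\Pi$. Eliminating the intermediate variables is a triangular change of coordinates. So the local degree of each zero equals its fixed-point index, up to one overall sign.

**Step 4: stability.** Call a fixed point *good* if it has positive index and $\operatorname{tr}\Pi'>-1-D$. A good point is asymptotically stable. If $\operatorname{tr}\Pi'<1+D$, it is a hyperbolic sink. The case $\operatorname{tr}\Pi'>1+D$ has index $-1$ and cannot occur. If $\operatorname{tr}\Pi'=1+D$, positive index means attraction from both sides on the one-dimensional centre manifold, and the other multiplier is $D<1$.

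Suppose that no good point occurs for $\alpha\in[\alpha_1,\alpha_2]$. Then every fixed point from $U$ is of one of two types:

1. $\operatorname{tr}\Pi'\le-1-D$;
2. $\operatorname{tr}\Pi'\ge1+D$, with nonpositive index.

Points of the first type form a compact set, separated from those of the second. They do not have the multiplier $1$, so they continue in $\alpha$. The set of $\alpha$ at which one exists is therefore open and closed in $[\alpha_1,\alpha_2]$. It does not contain $\alpha_2$, so it is empty.

All indices at $\alpha_1$ are then nonpositive and sum to zero. They must all vanish, which contradicts the degree $\pm1$ on $V$.

So a good point exists for some $\alpha$. By invariance of the index and continuity of the trace, one exists for all nearby $\alpha$.

Finally, let $k_{\rm hi}$ be large and then choose the quiet phase long. By (8) and Lemma 5, every solution represented in $U$ has extreme events of order $n$. Also $\alpha_2\to0$ as $k_{\rm hi}\to\infty$. ∎

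The estimate of Lemma 5 also applies to the solutions attracted to this orbit. Recurrent extreme events therefore occur for an open set of initial conditions.

### B. Constant bias

A constant bias, the other control proposed in [5], does change (11) at leading order. For the drive (7) it still leaves exponentially large events.

**Proposition 5.** *Suppose that $Q_-<-\gamma\tau$ and $0<d<Q_+-\gamma\tau$. Add any constant $F_0$ to $F$. For every $n\ge1$ and all sufficiently small $\alpha$, there is a solution with recurrent extreme events of order $n$ and height above $e^{d/\alpha}$.*

*Proof.* Constants may now depend on $F$ and $F_0$. The derivation of (10) used only boundedness of the force. Since $|m^{-1}-(2s)^{-1/2}|\le Cs^{-3/4}$, Eq. (10) gives

$$\int_0^T\frac tT\,\frac{dt}m=\frac\pi{2\kappa}+O(T^{-1/2}),$$

and the same holds with the weight $1-t/T$.

Put $\beta=\pi F_0/(2\kappa)$. In a flight of sign $(-1)^j$, both speeds in (8) acquire the term $-(-1)^j\beta$. Adding this term to the launch speed, we obtain Lemma 3 with $(-1)^j\beta$ added to both right sides of (12).

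Write $\beta=k\gamma\tau+\beta'$, with $k\in\mathbb Z$ and $|\beta'|\le\gamma\tau/2$. Take $z_j\in\tau\mathbb Z$ with

$$\Delta^2z_j=\tau\,[(-1)^jk+\delta_j],\qquad\delta_j\in\{0,\pm1\},$$

subject to $\delta_j(-1)^j\beta'\ge0$. This permits an upward step at every second index and a downward step at each of the others. It also ensures that $|\gamma\Delta^2z_j-(-1)^j\beta|\le\gamma\tau$.

Fix $d<d'<Q_+-\gamma\tau$. For small $\alpha$, the barriers $z_j+\theta_\pm$ satisfy the modified inequalities whenever $C\le P_j\le e^{d'/\alpha}$, with $C$ large. Choose the $\delta_j$ to alternate long quiet phases with bursts, and conclude as in Theorem 2(a). ∎

### C. Changing the parametric drive

The same theorems identify non-feedback controls that do work, whatever the fixed force $F$.

First, replacing $q(t)$ by $q(\nu t)$ leaves $\gamma$ unchanged and replaces $Q(t)$ by $Q(\nu t)/\nu$. By (4), both $E$ and $Q_+$ are divided by $\nu$. Doubling $\omega_p$ therefore reduces the burst height and the largest sustained amplitude to their square roots, to exponential accuracy.

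Second, if the modulation of $q$ is sufficiently weak, Moser's twist theorem [17] gives an invariant circle of $S$. For the drive (2), this holds for all sufficiently small $\epsilon$. By Theorem 2(b), exponentially large bursts are then impossible from any fixed bounded set of initial conditions.

## VI. Conclusion

We have reduced the large oscillations of the parametrically driven rotating parabola to the recurrence (11), with a controlled error. It yields a necessary and sufficient condition for exponentially large extreme events, their optimal exponent $E$, and the largest sustained amplitude $\frac{e}{4\sqrt\lambda}e^{Q_+/\alpha}$. At weak damping, a fixed external force changes none of these, whereas the parametric drive controls all three.

The results are asymptotic in the damping. We have not computed $\alpha_0$, so they do not certify the value $\alpha=0.2$ used in [1]. They also do not give the probability of extreme events on the chaotic attractor observed there, and they do not contradict those simulations. They show that the suppression seen there does not extend to all initial conditions at weak damping.

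## References

[1] S. Sudharsan, A. Venkatesan, P. Muruganandam, M. Senthilvelan, *Emergence and mitigation of extreme events in a parametrically driven system with velocity-dependent potential*, arXiv:2106.11062.

[2] C. Bonatto, A. Endler, Phys. Rev. E **96**, 012216 (2017).

[3] A. H. Nayfeh, D. T. Mook, *Nonlinear Oscillations* (Wiley, New York, 1979).

[4] A. Venkatesan, M. Lakshmanan, Phys. Rev. E **55**, 5134 (1997).

[5] S. Sudharsan, A. Venkatesan, M. Senthilvelan, *Constant bias and weak second periodic forcing: tools to mitigate extreme events*, arXiv:2108.07696.

[6] *Suppression of extreme events and chaos in a velocity-dependent potential system with time-delay feedback*, arXiv:2112.05556.

[7] *Prediction of occurrence of extreme events using machine learning*, arXiv:2110.09304.

[8] Wasif Ahamed M, Chithiika Ruby V, Sathish Aravindh M, A. Venkatesan, M. Lakshmanan, *Mechanisms for extreme events in position-dependent mass systems*, arXiv:2609.12092.

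[9] L. D. Pustyl'nikov, Trudy Moskov. Mat. Obshch. **34**, 3 (1977).

[10] P. J. Holmes, J. Sound Vib. **84**, 173 (1982).

[11] S. Marò, *Diffusion and chaos in a bouncing ball model*, arXiv:2004.09921.

[12] S. B. Angenent, Ergodic Theory Dynam. Systems **10**, 15 (1990).

[13] W.-X. Qin, Y.-N. Wang, *Invariant circles and depinning transition*, Ergodic Theory Dynam. Systems **38** (2018).

[14] J. A. Yorke, K. T. Alligood, Bull. Amer. Math. Soc. **9**, 319 (1983).

[15] G. D. Birkhoff, Bull. Soc. Math. France **60**, 1 (1932). See also M. R. Herman, Astérisque **103–104** (1983), Chap. I, and J. N. Mather, J. Amer. Math. Soc. **4**, 207 (1991).

[16] J. N. Mather, Ergodic Theory Dynam. Systems **4**, 301 (1984).

[17] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).
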